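# Bayes factors for heterogeneous subgroups with uniform error bounds: From single variants to general normal priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayes factors for genetic association across subgroups are usually computed from a normal approximation to each subgroup's data. Wen and Stephens (2014) give such an approximation for their exchangeable standardized effects model and state that it converges as the sample sizes grow. We show that this holds for weak signals but fails, by an exponentially large factor, under fixed alternatives. We then give a replacement that keeps the product form, uses only summary statistics, and requires the root of one monotone equation. Its log error is at most an absolute constant divided by an effective total sample size. The bound holds for every data set, every value of the hyperparameters, any number of subgroups, and as few as three individuals per subgroup. In balanced designs the effective size is the total number of individuals, and the rate is attained. For any number of variants and any centered normal prior of rank $d$, the error is at most a constant times $d$ divided by the smallest sample size.

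## 1. Introduction

This paper asks how accurately a Bayes factor (BF) for association can be recovered from subgroup summaries when each subgroup has its own unknown residual variance. The standard answer is Proposition 4.1 of Wen and Stephens (2014), henceforth WS. It approximates the BF by a product of single-subgroup terms and a consistency term, and asserts almost sure convergence when all sample sizes tend to infinity. Three settings call for a stronger guarantee.

### Motivating setting 1: Strong signals

Heterogeneity is assessed by taking ratios of BFs at variants that are already known to be associated. Relative accuracy is therefore needed where the test statistics are largest, and a bound that depends on the data may be of no use there.

### Motivating setting 2: Many small subgroups

Consortia and expression studies may combine many groups of modest size. If each group contributes an error of order $1/n_s$, the total error can grow as data are added. We would like it to shrink.

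### Motivating setting 3: Structured priors

Multi-tissue analyses and fine-mapping use singular or highly correlated priors, sometimes on many variants at once. A guarantee should not depend on the conditioning of the prior or of the genotype matrix.

Our main result, Proposition 4.1, deals with the first two settings. For an explicit approximation $\mathrm{UBF}$ ("uniform BF"), it gives
$$
\Bigl|\log\frac{\mathrm{UBF}}{\mathrm{BF}}\Bigr|\le \frac{C}{N_*},\qquad \min_s n_s\le N_*\le\sum_s n_s ,
$$
with no condition on the data, the hyperparameters or the number of subgroups. Proposition 4.2 deals with the third setting.

Several earlier approximations are close to ours. The formula of WS extends those of Johnson (2008) and Wakefield (2009). WS also describe a small-sample modification and a second Laplace approximation, based on Butler and Wood (2002), that is exact for one subgroup. Their main text gives these approximations an error of the order of the inverse average sample size, without a claim of uniformity. Wen (2014) extends the plug-in formula to systems of regressions and states a relative error of $\prod_s\{1+O(1/n_s)\}$. Proposition 4.6 shows that no such plug-in formula can be uniformly accurate. The exact single-subgroup calculations we start from are known [Gönen et al. (2005), Servin and Stephens (2007), Gronau, Ly and Wagenmakers (2020)], and Rouder and Morey (2011) use the exact likelihood for fixed effects meta-analysis.

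There is also a general theory of Laplace's method in growing dimension. Ogden (2018) obtains errors $O_p(\sum_j n_j^{-1})$ under row-sum conditions on the inverse Hessian and the derivative arrays. Katsevich and Katsevich (2026) expand the log integral under bounds on derivative norms, with a leading-order error of order $d^2/n$. By using the structure of the present model we obtain deterministic bounds that are linear in $d$ and need no regularity conditions. Our main tools are the Brascamp–Lieb inequality and the Khatri–Šidák inequality.

## 2. Models and methods

### 2.1. Notation and assumptions

There are $S$ independent subgroups, of sizes $n_s\ge3$. Put $N=\sum_s n_s$ and $n_{\min}=\min_s n_s$. In subgroup $s$,
$$
\mathbf y_s=\mu_s\mathbf 1+\sigma_s b_s\mathbf g_s+\mathbf e_s,\qquad \mathbf e_s\sim \mathrm N(0,\sigma_s^2I).
$$
We use the limiting prior of WS for the nuisance parameters, namely $\sigma_s^{-2}\,d\mu_s\,d\sigma_s$. From now on $\mathbf y_s$ and $\mathbf g_s$ are centered, and assumed nonzero. Let $r_s\in(-1,1)$ be their correlation, and define
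$$
\delta_s=\|\mathbf g_s\|^{-1},\qquad T_s=r_s\sqrt{\frac{n_s-2}{1-r_s^2}},\qquad \rho=\max_s|r_s| .
$$
Here $T_s$ is the usual $t$ statistic, so $r_s$ can be recovered from $(T_s,n_s)$.

The letter $C$ denotes a positive absolute constant that may change from line to line, and $G$ denotes a standard normal variable.

### 2.2. Model for the effects

In the exchangeable standardized effects (ES) model, the $b_s$ are independent $\mathrm N(\bar b,\phi^2)$ given $\bar b$, and $\bar b\sim \mathrm N(0,\omega^2)$. We write $\mathrm{BF}$ for the Bayes factor of this model against $b_1=\dots=b_S=0$.

The approximation of WS is the BF one would obtain if $T_s\sim\mathrm N(b_s/\delta_s,1)$:
$$
\mathrm{ABF}=E\exp\Bigl\{\sum_s\bigl(T_s\lambda_s-\lambda_s^2/2\bigr)\Bigr\},\qquad \lambda_s=b_s/\delta_s, \tag{2.1}
$$
where the expectation is over the prior. It is the product of a consistency term and the factors
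$$
\mathrm{ABF}_{\rm single}(T_s,\delta_s;\phi)=\sqrt{\frac{\delta_s^2}{\delta_s^2+\phi^2}}\,\exp\Bigl(\frac{T_s^2}{2}\,\frac{\phi^2}{\delta_s^2+\phi^2}\Bigr).
$$

### 2.3. Calculating Bayes factors

#### 2.3.1. The uniform approximation

Let $K_n(t)=\log E e^{t\chi_n}$ be the cumulant generating function of the chi distribution with $n$ degrees of freedom. In terms of the parabolic cylinder function, $K_n(t)=t^2/4+\log\{D_{-n}(-t)/D_{-n}(0)\}$. Define
$$
a_s=\frac1{\delta_s^2+\phi^2},\qquad k_s=a_s\phi^2,\qquad c_s=\frac{a_s\delta_sr_s}{\sqrt{1-k_sr_s^2}},\qquad
\mathrm{BF}_s(\phi)=\frac{(1-k_s)^{1/2}}{(1-k_sr_s^2)^{n_s/2}} .
$$
The last quantity is the exact BF for subgroup $s$ alone, with prior variance $\phi^2$. Since $a_s\delta_s^2=1-k_s$, we have $c_s^2\le r_s^2a_s$. For $\omega>0$ put
$$
A=\omega^{-2}+\sum_sa_s,\qquad h(m)=-\tfrac12Am^2+\sum_sK_{n_s}(c_sm).
$$
Appendix A shows that, exactly,
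$$
\mathrm{BF}=\prod_s\mathrm{BF}_s(\phi)\cdot\frac1{\sqrt{2\pi\omega^2}}\int e^{h(m)}\,dm. \tag{2.2}
$$
We show below that $0<K_n''<1$. Hence $h$ is strictly concave, and $h'$ has a unique root $\hat m$, which lies between $h'(0)/A$ and $h'(0)/(A-\sum_s c_s^2)$. With $H=-h''(\hat m)$, define
$$
\mathrm{UBF}=\prod_s\mathrm{BF}_s(\phi)\cdot\frac{e^{h(\hat m)}}{\sqrt{\omega^2H}} . \tag{2.3}
$$
For $\omega=0$ the last factor is taken to be 1, and the formula is exact.

#### 2.3.2. An elementary version

To avoid special functions, put $Q=\sqrt{t^2+4n-2}$ and
$$
\tilde K_n(t)=\frac{t(t+Q)}4+\Bigl(n-\frac12\Bigr)\operatorname{arsinh}\frac{t}{\sqrt{4n-2}}-\frac14\log\frac{Q^2}{4n-2}.
$$
This is an approximation of the type studied by Olver (1959). Let $\widetilde{\mathrm{UBF}}$ denote (2.3) computed with $\tilde K_n$ in place of $K_n$.

#### 2.3.3. General normal priors

Two extensions have the same structure. In both, $\theta\sim\mathrm N_d(0,I)$.

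1. *Several variants.* Subgroup $s$ has a centered genotype matrix $X_s$, with any number of columns, and standardized effects $\mathbf b_s=U_s\theta$. Every centered joint normal prior of rank $d$ has this form. Put
$$B=1,\qquad \mathbf A=I+\sum_sU_s'X_s'X_sU_s,\qquad \mathbf c_s=U_s'X_s'\mathbf y_s/\|\mathbf y_s\|.$$

2. *One variant, diagonal plus low-rank covariance.* Given $\theta$, the $b_s$ are independent $\mathrm N(\mathbf u_s'\theta,\phi_s^2)$. Compute $a_s$ and $c_s$ with $\phi_s$, and put
$$B=\prod_s\mathrm{BF}_s(\phi_s),\qquad \mathbf A=I+\sum_sa_s\mathbf u_s\mathbf u_s',\qquad \mathbf c_s=c_s\mathbf u_s.$$

In each case $\mathbf A-\sum_s\mathbf c_s\mathbf c_s'\succeq I$, and
$$
\mathrm{BF}=B\,(2\pi)^{-d/2}\int e^{h(\theta)}d\theta,\qquad h(\theta)=-\tfrac12\theta'\mathbf A\theta+\sum_sK_{n_s}(\mathbf c_s'\theta). \tag{2.4}
$$
We set $\mathrm{UBF}=B\,e^{h(\hat\theta)}(\det\mathbf H)^{-1/2}$, where $\hat\theta$ maximizes $h$ and $\mathbf H=-\nabla^2h(\hat\theta)$. The elementary version is defined as before.

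## 3. Illustrative examples

A single subgroup gives a convenient check, because the exact BF is then in closed form. Take $n=41$, the size of two of the expression samples analyzed by WS, with $r^2=1/2$, $\phi=0$ and $\omega=2\delta$. To two decimals,
$$
\log\mathrm{BF}=9.67,\qquad \log\widetilde{\mathrm{UBF}}=9.67,\qquad \log\mathrm{ABF}=14.80 .
$$

WS caution against using the unmodified ABF in small samples, but large samples do not remove the discrepancy. With $n=10^4$, $T=20$ and a diffuse prior, $\log(\mathrm{ABF}/\mathrm{BF})$ is close to
$$
\frac{T^2}2-\frac n2\log\Bigl(1+\frac{T^2}{n-2}\Bigr)=3.86 ,
$$
a factor of about 47.

## 4. Error bounds for the Bayes factors and connections with normal approximations

Let $\pi_s=a_s/\sum_{s'}a_{s'}$ be the usual random effects weights, and define the effective sample size
$$
N_*=\Bigl(\sum_s\frac{\pi_s^2}{n_s}\Bigr)^{-1}.
$$
This has the form of the effective degrees of freedom of Satterthwaite (1946). It depends on the design and on $\phi$, but not on the phenotypes. We always have $n_{\min}\le N_*\le N$, and $N_*=N$ when the weights are proportional to the sample sizes.

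**Proposition 4.1 (Uniform accuracy).** *Under the ES model, for all $S\ge1$, all $n_s\ge3$, all data and all $\phi,\omega\ge0$,*
$$
\Bigl|\log\frac{\mathrm{UBF}}{\mathrm{BF}}\Bigr|\le \frac{C\rho^4}{N_*}\le\frac{C}{N_*},
\qquad\qquad
\Bigl|\log\frac{\widetilde{\mathrm{UBF}}}{\mathrm{BF}}\Bigr|\le C\sum_s\frac1{n_s}.
$$

*Proof.* See Appendix C.2. ∎

**Note 4.1.** The bound is deterministic. Thus $\mathrm{UBF}/\mathrm{BF}\to1$ along every sequence of data sets with $N_*\to\infty$, whether or not the model is correct. This includes a growing number of equally weighted subgroups with three individuals each.

**Note 4.2.** A weighted average of BFs over a grid of hyperparameters has log error no larger than the largest on the grid. The bound also holds simultaneously for all variants in a genome scan.

### 4.1. Properties of the approximation

#### 4.1.1. General normal priors

**Proposition 4.2.** *In both models of Section 2.3.3, for all data, designs and prior covariances,*
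$$
\Bigl|\log\frac{\mathrm{UBF}}{\mathrm{BF}}\Bigr|\le C\min\Bigl\{\frac d{n_{\min}},\ \sum_s\frac1{n_s}\Bigr\},
\qquad
\Bigl|\log\frac{\widetilde{\mathrm{UBF}}}{\mathrm{BF}}\Bigr|\le C\sum_s\frac1{n_s}.
$$

*Proof.* See Appendix C.2. ∎

**Note 4.3.** The bound $C\sum_s1/n_s$ does not involve the number of variants, which may exceed the sample size.

#### 4.1.2. Sharpness

**Proposition 4.3.** *Fix any sample sizes, genotypes and $\phi$ in the ES model. The supremum of $|\log(\mathrm{UBF}/\mathrm{BF})|$ over phenotypes and $\omega$ is at least $1/(13N)$.*

*Proof.* See Appendix D.1. ∎

**Note 4.4.** The worst-case error is therefore of exact order $1/N$ whenever $N_*$ is comparable to $N$. In general $N_*$ cannot be replaced by $N$, or by the average sample size. To see this, take $r_s=0$ and let $\delta_s\to\infty$ for $s\ge2$, which leaves the error of subgroup 1 alone.

**Note 4.5.** Both bounds on $\mathrm{UBF}$ in Proposition 4.2 are attained up to constants. Take $d$ pairs of subgroups of size $n$, with a common effect within each pair and independence between pairs. The log errors add. The proof of Proposition 4.3 shows that they can all have the same sign, so the worst case is at least $d/(26n)$.

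#### 4.1.3. Higher accuracy

When more digits or explicit constants are wanted, a few further evaluations of $h$ suffice.

**Proposition 4.4.** *Under the ES model with $\omega>0$, let $u\ge1$, let $J\ge1$ be an integer, and put $\Delta=\pi\sqrt{2/(Au)}$. Replacing the integral in (2.2) by $\Delta\sum_{|j|\le J}e^{h(\hat m+j\Delta)}$ gives a relative error of at most*
$$
3e^{-u}+(1-\rho^2)^{-1/2}\exp\{-(1-\rho^2)\pi^2J^2/u\}.
$$

*Proof.* See Appendix D.2. ∎

For example, take $u=20$ and $J=10$. If $\rho^2\le1/2$, these 21 evaluations give a relative error below $10^{-8}$, for any number of subgroups and any sample sizes.

### 4.2. Connections with normal approximations

#### 4.2.1. When the ABF converges

**Proposition 4.5.**

(i) *If $\rho^2\le1/2$, then*
$$|\log(\mathrm{ABF}/\mathrm{BF})|\le C\,(\|T\|^2+\|T\|^4)/n_{\min},\qquad T=(T_1,\dots,T_S).$$

(ii) *Fix $S$, $\phi>0$ and $\omega$. Suppose that, for each $s$, $n_s\to\infty$, $n_s\delta_s^2$ has a finite positive limit, and $T_s^2/n_s\to x_s<\infty$. Then*
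$$
\log\frac{\mathrm{ABF}}{\mathrm{BF}}=\sum_s\frac{n_s}2\{x_s-\log(1+x_s)+o(1)\}+O(1).
$$

*Proof.* See Appendix D.3. ∎

**Note 4.6.** Part (i) gives the convergence stated by WS when $\|T\|=o(n_{\min}^{1/4})$, as happens in probability under the null and under local alternatives. Under a fixed alternative, $x_s$ is almost surely $b_s^2$ times the limiting genotype variance. If the sample sizes are comparable and some $b_s\neq0$, part (ii) shows that $\mathrm{ABF}/\mathrm{BF}$ diverges exponentially.

#### 4.2.2. Adjusted test statistics

One might try to repair the ABF by adjusting each statistic or standard error. Examples are a $t$-to-normal quantile transformation, the variance estimates of Wen (2014), and the adjusted $z$ scores of Zou et al. (2022). No adjustment of this kind is uniformly accurate over priors, even for one subgroup.

**Proposition 4.6.** *Let $S=1$ and $\omega=0$. Let $\gamma,\tilde T\in\mathbb R$ and $\tilde\delta>0$ depend arbitrarily on the data, but not on $\phi$. Then*
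$$
\sup_{\delta/2\le\phi\le2\delta}\bigl|\gamma+\log\mathrm{ABF}_{\rm single}(\tilde T,\tilde\delta;\phi)-\log\mathrm{BF}_1(\phi)\bigr|\ \ge\ \frac{nr^6}{C}-C .
$$

*Proof.* See Appendix D.4. ∎

The right side diverges once $|T|/n^{1/3}\to\infty$, and it grows linearly in $n$ under a fixed alternative.

## 5. Discussion

The ES Bayes factor can be approximated from summary statistics with a relative error that is uniformly small and that, in balanced designs, decreases with the total number of individuals. Two features make this possible. The subgroup-specific parts of the effects are integrated exactly, so their errors do not accumulate. What remains is a log-concave integral whose departure from normality is controlled everywhere on the real line.

Some questions remain. We have not evaluated the constant in Propositions 4.1 and 4.2, so Proposition 4.4 is the one to use for a numerical guarantee. For very unbalanced designs we have only placed the worst-case error of $\mathrm{UBF}$ between the orders $1/N$ and $1/N_*$. Finally, we make no claim for the unstandardized-effects model or the curved exponential family prior of WS, where our concavity argument does not apply.

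## Appendix A: Exact expressions

Drop the subscript $s$. Integrate out $\mu$ and substitute $x=\|\mathbf y\|/\sigma$. The marginal likelihood of the standardized effects $\mathbf b$ is then proportional to
$$
\int_0^\infty x^{n-1}\exp\Bigl\{-\tfrac12\bigl\|x\mathbf y/\|\mathbf y\|-X\mathbf b\bigr\|^2\Bigr\}dx .
$$
Its ratio to the value at $\mathbf b=0$ is
$$
\exp\{-\tfrac12\|X\mathbf b\|^2+K_n(\mathbf y'X\mathbf b/\|\mathbf y\|)\}. \tag{A.1}
$$
This gives (2.4) for the first model of Section 2.3.3.

For one variant, (A.1) equals $E\exp(-\lambda^2/2+r\chi_n\lambda)$, where $\lambda=b/\delta$. Integrating over $b\sim\mathrm N(m,\phi^2)$ gives
$$
(1-k)^{1/2}e^{-am^2/2}\,E\exp\bigl(\tfrac12kr^2\chi_n^2+a\delta rm\chi_n\bigr).
$$
Rescaling the chi integral by $\sqrt{1-kr^2}$ turns this into $\mathrm{BF}_s(\phi)\exp\{-am^2/2+K_n(cm)\}$. Multiplying over subgroups and integrating over the prior means proves (2.2), and also (2.4) for the second model.

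## Appendix B: The chi cumulant generating function

Put $L=L_n(t)=\sqrt{t^2+4n}$. This is a 1-Lipschitz function of $t$.

**Lemma B.1.** *For $n\ge3$ and all real $t$, both $F=K_n$ and $F=\tilde K_n$ satisfy*
$$
1-F''\ge\frac{n-1}{L^2},\qquad |F'''|\le\frac{Cn}{L^3},\qquad |F''''|\le\frac{Cn}{L^4}. \tag{B.1}
$$
*Moreover, $0<K_n''<1$, $\;n-1<K_n'(0)^2<n$, and $|K_n-\tilde K_n|\le C/n$.*

The proof rests on a Riccati equation, a device that Segura (2021) uses to bound ratios of parabolic cylinder functions.

*Proof.* Let $Y$ have density proportional to $y^{n-1}e^{-y^2/2+ty}$ on $(0,\infty)$. Put
$$
p=K_n'=EY,\quad q=p-t,\quad \kappa=K_n''=\operatorname{Var}Y,\quad w=1-\kappa,\quad D=p+q .
$$
Integration by parts against $1$, $y$ and $1/y$ gives
$$
q=(n-1)EY^{-1},\qquad \kappa=n-pq,\qquad 1-\frac{tq}{n-1}=(n-2)EY^{-2}.
$$
By Jensen's inequality $pq>n-1$. Hence $n-1<pq<n$ and $0<\kappa<1$. At $t=0$ we have $p=q$, which gives the bounds on $K_n'(0)^2$.

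Using $EY^{-2}\ge(EY^{-1})^2$ in the third identity gives
$$
w=q^2+tq-(n-1)\le q^2/(n-1). \tag{B.2}
$$
Also $D^2=t^2+4pq$, so $\tfrac23L^2\le D^2\le L^2$.

Now differentiate $\kappa=n-pq$ repeatedly, using $p'=\kappa$ and $q'=-w$:
$$
\kappa'+D\kappa=p,\qquad \kappa''+D\kappa'=2\kappa w,\qquad \kappa'''+D\kappa''=3(w-\kappa)\kappa'. \tag{B.3}
$$
Since $D\ge2$, any solution of $v'+Dv=f$ that is bounded on $(-\infty,0]$ satisfies
$$
v(t)=\int_{-\infty}^tf(z)\exp\Bigl(-\int_z^tD\Bigr)dz. \tag{B.4}
$$
The moments of $Y$ increase with $t$, so every cumulant is bounded on $(-\infty,0]$. The second equation in (B.3) therefore gives $\kappa'>0$. The first then gives $\kappa<p/D$, and so
$$
w>q/D\ge pq/D^2\ge(n-1)/L^2 .
$$

We next bound $\kappa w$. If $t\le0$, then $q\ge D/2$, so $\kappa\le pq/(qD)\le2n/D^2$. If $t\ge0$, then $p\ge D/2$, so $q\le2n/D$, and (B.2) gives $w\le6n/D^2$. In both cases $\kappa w\le9n/L^2$.

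For $j=3,4$ we have $j|t|/L^2\le n^{-1/2}\le D/2$, and hence
$$(L^{-j})'+DL^{-j}\ge L^{1-j}/3 .$$
By (B.4), a bound $|f|\le ML^{1-j}$ thus implies $|v|\le3ML^{-j}$. Applying this to the second and then the third equation in (B.3) gives $\kappa'\le54n/L^3$ and $|\kappa''|\le486n/L^4$. This proves (B.1) for $K_n$.

For $\tilde K_n$, differentiation gives
$$
\tilde K_n'=\frac{t+Q}2-\frac t{2Q^2},\qquad 1-\tilde K_n''=\frac{1-t/Q}2+\frac{4n-2-t^2}{2Q^4}.
$$
Since $1-t/Q\ge(1-t^2/Q^2)/2$,
$$1-\tilde K_n''\ge\frac{4n-2}{4Q^2}-\frac1{2Q^2}=\frac{n-1}{Q^2}\ge\frac{n-1}{L^2}.$$
Next, $\tilde K_n'''=(2n-1)/Q^3-\{t/(2Q^2)\}''$, and the $j$th derivative of $t/Q^2$ is $O(Q^{-j-1})$ for $j=2,3$. As $Q^2=L^2-2$, the rest of (B.1) follows.

Finally, put $\iota=2\kappa-1\in(-1,1)$. Then $D^2=Q^2-2\iota$, and the first equation in (B.3) reads $D\iota=t-2\kappa'$. With absolute implied constants,
$$
\iota=\frac tQ+O(L^{-2}),\qquad D-Q=\frac{-2\iota}{D+Q}=-\frac t{Q^2}+O(L^{-3}).
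$$
Thus $K_n'=(t+D)/2=\tilde K_n'+O(L^{-3})$. Both functions vanish at $0$, and $\int_{\mathbb R} L^{-3}dt=1/(2n)$. ∎

## Appendix C: Proofs of the upper bounds

### C.1. A bound for Laplace's method

We use two published inequalities.

* **Geometric Brascamp–Lieb inequality** [Brascamp and Lieb (1976), Ball (1989)]. Let $Z\sim\mathrm N_d(0,I)$. Suppose unit vectors $e_j$ and weights $\ell_j>0$ satisfy $\sum_j\ell_je_je_j'=I$. Then, for nonnegative measurable $f_j$,
$$E\prod_jf_j(e_j'Z)^{\ell_j}\le\prod_j\{Ef_j(G)\}^{\ell_j}.$$
The same holds if $\sum_j\ell_je_je_j'\preceq I$: add the eigenvectors of the difference, with $f_j=1$.

* **Khatri–Šidák inequality** [Khatri (1967), Šidák (1967)]. For a centered, possibly degenerate, normal vector $(Y_0,\dots,Y_J)$,
$$\Pr(|Y_j|\le u_j,\ j\ge0)\ge\Pr(|Y_0|\le u_0)\Pr(|Y_j|\le u_j,\ j\ge1).$$

**Lemma C.1.** *Let $h(\theta)=-\frac12\theta'\mathbf A\theta+\sum_sF_s(\mathbf c_s'\theta)$ on $\mathbb R^d$. Suppose $\mathbf A-\sum_s\mathbf c_s\mathbf c_s'\succ0$ and each $F_s$ satisfies (B.1) with $n=n_s\ge3$. Let $\hat\theta$ maximize $h$, and put*
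$$
\mathbf H=-\nabla^2h(\hat\theta),\quad t_s=\mathbf c_s'\hat\theta,\quad L_s=L_{n_s}(t_s),\quad V_s=\mathbf c_s'\mathbf H^{-1}\mathbf c_s .
$$
*Then*
$$
\Bigl|\log\frac{\int e^{h}}{(2\pi)^{d/2}(\det \mathbf H)^{-1/2}e^{h(\hat\theta)}}\Bigr|\le C\eta,\qquad \eta=\sum_s\frac{n_sV_s^2}{L_s^4}.
$$
*Furthermore, $\eta\le\frac94\min\{d/n_{\min},\sum_s1/n_s\}$.*

*Proof.* Terms with $\mathbf c_s=0$ may be discarded. Put
$$w_s=1-F_s''(t_s),\qquad \ell_s=w_sV_s,\qquad e_s=\mathbf H^{-1/2}\mathbf c_s/\sqrt{V_s}.$$
Since $\mathbf H\succeq\sum_sw_s\mathbf c_s\mathbf c_s'$, we have $\sum_s\ell_se_se_s'\preceq I$. In particular, $\ell_s\le1$ and $\sum_s\ell_s\le d$.

Let $x_s=L_s/\sqrt{V_s}$. By (B.1),
$$
x_s^2=w_sL_s^2/\ell_s\ge(n_s-1)/\ell_s\ge1 .
$$
Hence $\eta=\sum_sn_s/x_s^4\le\frac94\sum_s\ell_s^2/n_s$, which proves the last assertion.

Let $R_s(z)$ be $F_s(t_s+z)$ minus its second-order Taylor polynomial at $z=0$. The ratio to be bounded equals
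$$
\mathcal R=E\exp\sum_sR_s(Y_s),\qquad Y_s=\sqrt{V_s}\,e_s'Z .
$$
For $|z|\le L_s/2$ we have $L_{n_s}(t_s+z)\ge L_s/2$. On this interval, therefore,
$$
|R_s'''|\le Cn_s/L_s^3,\qquad |R_s''''|\le Cn_s/L_s^4. \tag{C.1}
$$

*Lower bound.* Let $\mathcal E$ be the event that $|Y_s|\le L_s/2$ for all $s$. By the Khatri–Šidák inequality, Markov's inequality and $x_s\ge1$,
$$
\log\Pr(\mathcal E)\ge\sum_s\log\Pr(|G|\le x_s/2)\ge-C\sum_sx_s^{-4}\ge-C\eta .
$$
Applied to $(Y_s,Y_1,\dots,Y_S)$, the Khatri–Šidák inequality also shows that conditioning on $\mathcal E$ makes $|Y_s|$ stochastically smaller. Thus $E(Y_s^4\mid\mathcal E)\le3V_s^2$. By symmetry, $E(Y_s^3\mid\mathcal E)=0$. Jensen's inequality and (C.1) now give
$$
\log\mathcal R\ge\log\Pr(\mathcal E)+\sum_sE\{R_s(Y_s)\mid\mathcal E\}\ge-C\eta .
$$

*Upper bound.* The Brascamp–Lieb inequality gives
$$
\log\mathcal R\le\sum_s\ell_s\log I_s,\qquad I_s=E\exp\{R_s(\sqrt{V_s}\,G)/\ell_s\}.
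$$
Fix $s$, drop the subscript, and put $\beta=n/(wL^2)$. Then
$$
\beta\le\tfrac32,\qquad \beta x^2=n/\ell\ge1,\qquad \ell\beta/x^2=nV^2/L^4 .
$$
By the last identity it suffices to prove $I\le1+C\beta/x^2$.

Write $I=(2\pi)^{-1/2}\int e^{-\Psi(u)}du$, where
$$\Psi(u)=u^2/2+\Xi(u),\qquad \Xi(u)=-R(\sqrt Vu)/\ell .$$
The function $\Psi$ is convex on $\mathbb R$, because $\Psi''(u)=\{1-F''(t+\sqrt Vu)\}/w>0$. For $|u|\le x/2$, (C.1) and Taylor's theorem give
$$
|\Xi(u)|\le C\beta|u|^3/x,\qquad |\Xi(u)+\Xi(-u)|\le C\beta u^4/x^2 .
$$
Choose an absolute constant $\varepsilon\in(0,1/2]$ such that $|\Xi(u)|\le u^2/4$ for $|u|\le\varepsilon x$. On that interval,
$$e^{-\Xi}\le1-\Xi+\tfrac12\Xi^2e^{u^2/4}.$$
The odd part of $\Xi$ integrates to zero there. The interval therefore contributes at most $1+C\beta/x^2+C\beta^2/x^2\le1+C\beta/x^2$ to $I$.

For $|u|\ge\varepsilon x$, convexity and $\Psi(0)=0$ give $\Psi(u)\ge\varepsilon x|u|/4$. The tails thus contribute at most
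$$
Cx^{-1}e^{-\varepsilon^2x^2/4}\le Cx^{-4}\le C\beta/x^2 .
$$
This completes the proof. ∎

### C.2. Proofs of Propositions 4.1 and 4.2

The bound on $\mathrm{UBF}$ in Proposition 4.2 is Lemma C.1 with $F_s=K_{n_s}$.

For the elementary versions, Lemma B.1 shows that replacing $K_{n_s}$ by $\tilde K_{n_s}$ changes the log integral by at most $C\sum_s1/n_s$. Lemma C.1 with $F_s=\tilde K_{n_s}$ then gives the stated bound in both propositions.

It remains to prove that $\eta\le9\rho^4/N_*$ in the ES model with $\omega>0$. Here $d=1$, $V_s=c_s^2/H$ and $L_s^2=c_s^2\hat m^2+4n_s$. Put
$$
\alpha_s=a_s/n_s,\qquad v_s=1/(\alpha_s\hat m^2+4).
$$
Since $c_s^2\le a_s$,
$$
n_sc_s^2/L_s^2\le a_sv_s,\qquad n_s/L_s^2\ge v_s .
$$
Both $1$ and $w_s$ are at least $(n_s-1)/L_s^2$, so
$$
H\ge\sum_s\{(a_s-c_s^2)+c_s^2w_s\}\ge\sum_sa_s\frac{n_s-1}{L_s^2}\ge\frac23\sum_sa_sv_s .
$$
Writing $E_\pi$ for an average with weights $\pi_s$, we obtain
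$$
\eta=\frac1{H^2}\sum_s\frac1{n_s}\Bigl(\frac{n_sc_s^2}{L_s^2}\Bigr)^2\le\frac{9}{4\sum_sa_s}\cdot\frac{E_\pi(\alpha v^2)}{(E_\pi v)^2}.
$$
As functions of $\alpha$, $v$ is nonincreasing and $\alpha v$ is increasing. Two applications of Chebyshev's association inequality give
$$
E_\pi(\alpha v^2)\le E_\pi(\alpha v)\,E_\pi v\le E_\pi\alpha\,(E_\pi v)^2 .
$$
Since $E_\pi\alpha/\sum_sa_s=1/N_*$, we have $\eta\le9/(4N_*)$. This settles the case $\rho^2\ge1/2$.

If $\rho^2\le1/2$, then $H\ge\frac12\sum_sa_s$, $L_s^4\ge16n_s^2$ and $c_s^4\le\rho^4a_s^2$. These give $\eta\le\rho^4/(4N_*)$. ∎

## Appendix D: Remaining proofs

### D.1. Proposition 4.3

Let $r_s\uparrow1$ for all $s$, and let $\omega\to\infty$. Then $c_s\to\sqrt{a_s}$, and $\epsilon^2=A-\sum_sc_s^2\to0$. The function $\exp\{K_n(t)-t^2/2\}$ is proportional to $E(t+G)_+^{n-1}$. Hence $e^{h(u/\epsilon)}$ is proportional to
$$
f_\epsilon(u)=e^{-u^2/2}\prod_sE(c_su+\epsilon G)_+^{n_s-1}.
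$$
This converges to a constant multiple of $u_+^Pe^{-u^2/2}$, where $P=N-S\ge2$. The convergence is dominated by a polynomial times $e^{-u^2/2}$, and it holds with two derivatives on compact subsets of $(0,\infty)$. By log-concavity, the mode tends to $\sqrt P$, and $-(\log f_\epsilon)''$ at the mode tends to 2.

The ratio $\mathrm{BF}/\mathrm{UBF}$ is unchanged by rescaling the variable or the integrand. Therefore
$$
\log\frac{\mathrm{BF}}{\mathrm{UBF}}\to\log\frac{\Gamma\{(P+1)/2\}}{\sqrt{2\pi}\,(P/2)^{P/2}e^{-P/2}}=\varsigma(P)-\varsigma(P/2).
$$
Here $\varsigma$ is the remainder in Stirling's formula for $\log\Gamma$, and we have used the duplication formula. The classical bounds $\frac1{12y}-\frac1{360y^3}<\varsigma(y)<\frac1{12y}$ show that the limit is less than
$$-\frac1{12P}+\frac1{45P^3}\le-\frac1{13P}.$$
Since $P<N$, the result follows. ∎

### D.2. Proposition 4.4

We use the standard Poisson summation argument [Trefethen and Weideman (2014)]. With independent chi variables,
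$$e^{h(m)}=E\exp\Bigl(-Am^2/2+m\sum_sc_s\chi_{n_s}\Bigr).$$
Thus $e^h$ is a positive mixture of normal densities, all of variance $1/A$. For each of them, the infinite trapezoidal sum with step $\Delta$ has relative error at most $2\sum_{j\ge1}e^{-uj^2}\le3e^{-u}$. The same is then true of the mixture.

For the truncation, note that $A(1-\rho^2)\le-h''\le A$. The upper bound gives $\int e^h\ge e^{h(\hat m)}\sqrt{2\pi/A}$. The lower bound shows that the omitted terms sum to at most
$$
2e^{h(\hat m)}\int_{J\Delta}^\infty e^{-A(1-\rho^2)z^2/2}dz\le e^{h(\hat m)}\sqrt{\frac{2\pi}{A(1-\rho^2)}}\,e^{-(1-\rho^2)\pi^2J^2/u}.
$$
Dividing by $\int e^h$ and adding the two errors proves the claim. ∎

### D.3. Proposition 4.5

Put $\bar\chi_s=K_{n_s}'(0)$. By Lemma B.1,
$$
\bar\chi_st\le K_{n_s}(t)\le\bar\chi_st+t^2/2. \tag{D.1}
$$

(i) Let $z_s=r_s\bar\chi_s$. For $0\le\tau\le1$ define
$$
\Phi(\tau,z)=\log E\exp\Bigl\{z'\lambda-\tfrac12\sum_s(1-\tau r_s^2)\lambda_s^2\Bigr\}.
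$$
By (2.1), (A.1) and (D.1), $\log\mathrm{ABF}=\Phi(0,T)$ and $\Phi(0,z)\le\log\mathrm{BF}\le\Phi(1,z)$.

Under the corresponding tilted normal law, $\lambda$ has covariance $W_\tau\preceq2I$ and mean $W_\tau z$. Hence
$$\partial_\tau\Phi\le\sum_sr_s^2+2\rho^2\|z\|^2 .$$
Also $\Phi(0,z)=\Phi(0,0)+z'W_0z/2$ with $W_0\preceq I$, so
$$|\Phi(0,z)-\Phi(0,T)|\le\tfrac12\|z-T\|\,\|z+T\|.$$
Finally, $r_s^2\le3T_s^2/n_s$ and $z_s=T_s\bar\chi_s/\sqrt{n_s-2+T_s^2}$. Since $n_s-1<\bar\chi_s^2<n_s$, we get
$$|z_s|\le\sqrt3|T_s|,\qquad |z_s-T_s|\le3|T_s|(2+T_s^2)/n_s .$$
Combining these estimates gives (i).

(ii) Here $k_s\to1$ and $r_s^2\to x_s/(1+x_s)$. Therefore
$$
\log\frac{\mathrm{ABF}_{\rm single}(T_s,\delta_s;\phi)}{\mathrm{BF}_s(\phi)}=\frac{k_sT_s^2}2+\frac{n_s}2\log(1-k_sr_s^2)=\frac{n_s}2\{x_s-\log(1+x_s)+o(1)\}.
$$
It remains to check that both consistency terms have bounded logarithms. If $\omega=0$, both terms equal 1. Otherwise, the term in the ABF is
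$$(\omega^2A)^{-1/2}\exp\Bigl\{\Bigl(\sum_sa_s\delta_sT_s\Bigr)^2\Big/(2A)\Bigr\},$$
where $a_s\to\phi^{-2}$ and $\delta_sT_s$ is bounded. For the exact term in (2.2), use (D.1) together with $c_s\to0$ and $c_s\bar\chi_s=O(1)$. ∎

### D.4. Proposition 4.6

Assume $r\neq0$, and let $M$ be the supremum. Over the stated range of $\phi$, $k$ runs through $[1/5,4/5]$. The logarithms of the square-root factors in the two Bayes factors each vary by at most $\log4$ on this range. Up to an additive constant, the function $-\log(1-kr^2)$ is therefore within $2(M+C)/n$ of
$$
f(k)=\frac{\tilde T^2}{n}\,\frac{\phi^2}{\tilde\delta^2+\phi^2}.
$$
Since $\phi^2=\delta^2k/(1-k)$, $f$ is a linear fractional function of $k$, or is zero.

Choose $1/5=k_1<k_2<k_3<k_4=4/5$ so that $-\log(1-kr^2)$ increases in three equal steps $\xi$. Then $r^2/5\le\xi\le1$, and the gaps $k_{j+1}-k_j$ are proportional to $1,e^{-\xi},e^{-2\xi}$. Linear fractional maps preserve cross-ratios, so the increments $f_j=f(k_{j+1})-f(k_j)$ satisfy
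$$
(f_1+f_2)(f_2+f_3)=4\cosh^2(\xi/2)\,f_1f_3 .
$$
Let $\epsilon=\max_j|f_j/\xi-1|$, so that $\epsilon\le4(M+C)/(n\xi)$. If $\epsilon\le1/2$, the last display gives
$$\cosh(\xi/2)\le\frac{1+\epsilon}{1-\epsilon}\le1+4\epsilon,$$
and so $\epsilon\ge\xi^2/32$. This inequality is trivial if $\epsilon>1/2$. Hence $M+C\ge n\xi^3/128\ge nr^6/16000$. ∎
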